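# Rigidity of polyhedral surfaces beyond the variational family

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo proved that a polyhedral metric is determined by edge invariants built from the functions $f_\lambda=\int\sin^\lambda$. We prove the same global rigidity, in Euclidean, spherical and hyperbolic geometry, for an infinite-dimensional class of functions defined by a superadditivity inequality. We then show that, among real-analytic functions and more generally, Luo's family and the new class are the only possibilities. Finally, we answer in the negative Luo's questions on the hyperbolic $\phi_\lambda$ and spherical $\psi_\lambda$ invariants.

## 1. Introduction

As in [L1, §5.1], a *triangulated surface* is obtained from finitely many triangles by gluing sides in pairs. It need not be simplicial. All surfaces are connected, and a surface is *closed* if every side is glued. A Euclidean, spherical or hyperbolic *polyhedral metric* is a length function $l$ on the edge set $E$ that makes each triangle a nondegenerate triangle of that geometry.

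For a triangle with sides $l_i$ and opposite angles $\theta_i$, put
$$\alpha_i=\tfrac12(\pi+\theta_i-\theta_j-\theta_k)\in(0,\pi).$$
Throughout, $\{i,j,k\}=\{1,2,3\}$. For $f:(0,\pi)\to\mathbb R$ define
$$\phi_f(e)=f(\theta)+f(\theta'),\qquad \psi_f(e)=f(\alpha)+f(\alpha'),$$
where the two terms come from the two corners facing $e$. A boundary edge has one term. In Euclidean geometry $\phi_f=\psi_f$.

Call an invariant *rigid* in a geometry if it determines the edge lengths on every closed triangulated surface, up to a common factor in the Euclidean case.

### Known results

Let $f_\lambda(t)=\int_{\pi/2}^t\sin^\lambda s\,ds$. Luo's invariants are $\phi_\lambda=\phi_{f_\lambda}$ and $\psi_\lambda=-\psi_{f_\lambda}$. Rivin [R] proved Euclidean rigidity of $\phi_0$, and Leibon [Le] proved hyperbolic rigidity of $\psi_0$. Luo [L1, Theorem 1.2(c)–(e)] treated $\lambda\le-1$, and also $\lambda\ge0$ in the non-Euclidean cases. The best result I know of is the following.

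**Luo's theorem** [L2, Theorem 1.2]. *For every $\lambda\in\mathbb R$, $\phi_\lambda$ is rigid in Euclidean and spherical geometry, and $\psi_\lambda$ is rigid in hyperbolic geometry.*

Ba, Li and Xu [BLX] extended it to bordered surfaces. All these proofs are variational, and the closed 1-forms they use exist only for the family $f_\lambda$ [L1, Theorems 3.2 and 3.4].

Luo asked whether $\phi_\lambda$ is rigid in hyperbolic geometry and whether $\psi_\lambda$ is rigid in spherical geometry, and suggested that both may be ([L1, §10.6(b)], [L2, §1.2]). For the first question, [BLX] gives a positive answer when the boundary lengths are fixed and every triangle has a boundary edge.

### New results

**Definition.** A function $f\in C^1(0,\pi)$ is *admissible* if $f(\pi-t)=-f(t)$, the function $p=f'+\cot$ is positive, and $\tau=1/p$ is superadditive:
$$\tau(s+t)\ge\tau(s)+\tau(t)\qquad(s,t>0,\ s+t<\pi).$$

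**Theorem A.** *If $f$ is admissible, then $\phi_f$ is rigid in Euclidean and spherical geometry, and $\psi_f$ is rigid in hyperbolic geometry.*

**Theorem B.** *Let $f$ be real-analytic on $(0,\pi)$, or let $f$ be $C^1$ with $f'(t)\tan t$ nonconstant on every interval $(0,\varepsilon)$. The following are equivalent.*

1. *$\phi_f$ is rigid in Euclidean geometry.*
2. *$\phi_f$ is rigid in spherical geometry.*
3. *$\psi_f$ is rigid in hyperbolic geometry.*
4. *$f=ag+b$ with constants $a\ne0$ and $b$, where $g$ is admissible or $g=f_\lambda$ for some $\lambda\in\mathbb R$.*

The only $C^1$ functions not covered are the non-analytic ones equal to $a\log\sin t+b$ near $0$.

**Theorem C.** *(a) There is no $f\in C^1(0,\pi)$ for which $\phi_f$ is rigid in hyperbolic geometry, or for which $\psi_f$ is rigid in spherical geometry.*

*(b) Let $\lambda\in\mathbb R$. Every closed triangulated surface with more than 10 triangles carries an equilateral and a non-equilateral hyperbolic metric with the same $\phi_\lambda$. Every one with more than 2 triangles carries an equilateral and a non-equilateral spherical metric with the same $\psi_\lambda$.*

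### Examples

A positive $\tau$ is superadditive whenever $tp(t)$ is nonincreasing.

**1.** Let $h$ be any $\frac16$-Lipschitz function on $[0,\pi]$ with $h(0)=0$ and $h(\pi-t)=h(t)$. Then
$$f(t)=\log\tan(t/2)+\int_{\pi/2}^t h$$
is admissible. Indeed, $p=\cot(t/2)+h\ge(\pi-t)/3>0$. Also $(t\cot(t/2))'\le-t/3$ by the power series, while $(th)'\le t/3$ almost everywhere. In particular, Theorem A applies to
$$\log\tan(t/2)+\sum_{n\text{ odd}}\varepsilon_n\cos nt\qquad\text{whenever }\sum n^2|\varepsilon_n|\le\tfrac16 .$$

**2.** For $0<k\le1$, the function $f(t)=\int_{\pi/2}^t\sqrt{k+\cot^2s}\,ds$ is admissible, because
$$-\frac{p'}p=\frac{1+\cot^2t}{\sqrt{k+\cot^2t}}\ge\frac1{\sin t}\ge\frac1t .$$

We show in §2 that an admissible function satisfies $tf'(t)\to1$ as $t\to0$, and $p(t)\le2/t$. So $f_{-1}=\log\tan(t/2)$ is the only admissible function of the form $af_\lambda+b$. It also follows from Theorem B that $\phi_{-1}+\varepsilon\phi_0$ is not rigid in Euclidean geometry for any $\varepsilon\ne0$.

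Theorem A is proved by a maximum principle, in the spirit of Thurston's uniqueness argument for circle packings [T]. The variables $P,Q$ below are modelled on the incoming and outgoing waves of electrical network theory, which also motivates §5.

## 2. The maximum principle

In §§2–4, $f$ is admissible. Put
$$F=f',\qquad q(t)=p(\pi-t)=F(t)-\cot t,\qquad A=f+\log\sin,\qquad \nu=\tau/\sin .$$
We need three facts.

**(F1)** *$p$ is decreasing, $q$ is positive and increasing, $p+q=2F$ and $p-q=2\cot$.* The monotonicity follows from superadditivity. In particular $F>|\cot|$, so $f$ is an increasing bijection onto $\mathbb R$. Since $q$ is bounded near $0$, we have $tF(t)\to1$ and $\tau(t)/t\to\frac12$ as $t\to0$.

**(F2)** *$A$ is increasing and bounded above, and $A(0+)=-\infty$.* This holds because $A'=p$ is positive, decreasing and larger than $2\cot$.

**(F3)** *$\nu$ is nondecreasing and $2\nu(t)\cos t<1$.* The inequality says $q>0$. For the monotonicity, note that $\tau(s)\ge n\tau(s/n)\to s/2$, so $\tau(t+s)-\tau(t)\ge s/2$. Hence the lower right derivative of $\log\tau$ is at least $p/2>\cot=(\log\sin)'$.

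In the Euclidean, spherical and hyperbolic cases respectively, put
$$L(l)=\log l,\quad\log\tan(l/2),\quad\log\tanh(l/2),\qquad\qquad \beta_i=\theta_i,\quad\theta_i,\quad\alpha_i .$$
For a triangle define
$$P_i=L(l_i)+f(\beta_i),\qquad Q_i=L(l_i)-f(\beta_i).$$
Let $\Omega=\mathbb R^3$ in the first two cases, and let $\Omega=\{P:\ P_j+P_k<0\text{ for all }j\ne k\}$ in the third. In each case $\Omega$ is convex.

**Proposition 1.** *The map $P$ is a $C^1$ diffeomorphism from the space of triangles onto $\Omega$. Let $S=(\partial Q_i/\partial P_j)$.*

- *In the Euclidean case, $S$ has nonnegative entries, positive off-diagonal entries, and row sums $1$.*
- *In the other two cases, $\sum_j|S_{ij}|<1$ for each $i$.*

**Proof of Theorem A from Proposition 1.** Take two metrics with the same invariant, and let $\delta$ denote the difference between the values of a quantity for the two metrics. If the corners $c,c'$ face the same edge, then $\delta f(\beta_c)=-\delta f(\beta_{c'})$. Therefore
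$$\delta P_c=\delta Q_{c'}.\tag{1}$$
In each triangle, integrating along a segment in $\Omega$ gives $\delta Q=\bar S\,\delta P$. Here $\bar S$ is an average of matrices $S$, so it has the same properties.

In the non-Euclidean cases, (1) gives $\max|\delta P|=\max|\delta Q|$, with both maxima taken over all corners. This forces $\delta P=\delta Q=0$, so the lengths agree.

In the Euclidean case, let $m=\max\delta P=\max\delta Q$. In a given triangle, let $n_P$ and $n_Q$ count the corners with $\delta P=m$ and $\delta Q=m$. The equality $\delta Q_i=m$ forces $\delta P_j=\delta P_k=m$. Thus $n_Q=1$ implies $n_P\ge2$, and $n_Q\ge2$ implies $n_P=n_Q=3$. So $n_Q\le n_P$, with equality only when both are $0$ or both are $3$.

By (1), $\sum n_P=\sum n_Q$, so equality holds in every triangle. By (1) and connectedness, $n_P=n_Q=3$ in every triangle. Hence $\delta\log l=m$ on every edge. ∎

A proper local diffeomorphism from a connected manifold to $\Omega$ is a covering, and hence a diffeomorphism. So for Proposition 1 it suffices to check that $dP$ is invertible, that $P$ is a proper map into $\Omega$, and that the first row of $S$ is as claimed.

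## 3. Proposition 1 for Euclidean and hyperbolic triangles

Let $r=\frac12(\pi-\sum\theta_i)\ge0$. Then
$$\alpha_i=\theta_i+r,\qquad \sum\alpha_i=\pi+r,\qquad \alpha_j+\alpha_k=\pi-\theta_i .$$
In both geometries $L(l_i)=C+\log\sin\alpha_i$, with $C$ independent of $i$. In the Euclidean case this is the sine law. In the hyperbolic case it is the half-side formula, with
$$e^{2C}=\frac{\sin r}{\sin\alpha_1\sin\alpha_2\sin\alpha_3}.\tag2$$
Thus $P_i=C+A(\alpha_i)$.

**Properness.** In the hyperbolic case $L<0$ and $f(\alpha_j)+f(\alpha_k)<0$, so $P\in\Omega$.

Take a sequence of triangles with $P\to P^*\in\Omega$. By (F2), $C$ is bounded below. It is bounded above because some $\alpha_i\ge\pi/3$. Pass to a subsequence along which $C$ and the angles converge, and denote limits by stars. By (F2) all $\alpha_i^*>0$, and hence all $\alpha_i^*<\pi$. This settles the Euclidean case.

In the hyperbolic case, (2) gives $r^*>0$. If $\theta_i^*=0$, then $r^*=\alpha_i^*$ and $\alpha_j^*+\alpha_k^*=\pi$. Then (2) gives $P_j^*+P_k^*=0$, a contradiction. So the limit is a nondegenerate triangle.

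**The derivative.** Differentiating (2) gives
$$2\sin r\,dC=\sum\omega_i\,d\alpha_i,\qquad \omega_i=\frac{\sin\theta_i}{\sin\alpha_i}.$$
This also holds in the Euclidean case, where $r=0$. Moreover,
$$dP_i=dC+p(\alpha_i)\,d\alpha_i,\qquad dQ_i=dC-q(\alpha_i)\,d\alpha_i.$$
Put $t_i=\omega_i\tau(\alpha_i)$, $\Sigma=2\sin r+\sum t_i$ and $\mu=q(\alpha_1)\tau(\alpha_1)$. Then $dC=\sum t_i\,dP_i/\Sigma$, so $dP$ is invertible. Also $dQ_1=(1+\mu)dC-\mu\,dP_1$. Hence $S_{12},S_{13}>0$ and
$$S_{12}+S_{13}+S_{11}=1-\frac{2(1+\mu)\sin r}{\Sigma},$$
$$S_{12}+S_{13}-S_{11}=1-\frac{2\tau(\alpha_1)}{\Sigma}\Big[\omega_1+2\sin r\cot\alpha_1-q(\alpha_1)(t_2+t_3)\Big].$$

Write
$$b=\theta_2,\quad c=\theta_3,\quad y=b+r,\quad z=c+r,\quad x=\pi-\alpha_1=b+c+r.$$
Since $\sin\theta_1=\sin(x+r)$, we have $\omega_1+2\sin r\cot\alpha_1=\sin(b+c)/\sin x$. The square bracket therefore has the sign of
$$G=\tau(x)\sin(b+c)-\big(\nu(y)\sin b+\nu(z)\sin c\big)\sin x .$$
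It remains to show that $G\ge0$ when $r=0$, and that $G>0$ when $r>0$. The first statement is superadditivity.

Let $r>0$. By symmetry assume $c\le b$, and put $n=\nu(z)$, so that $n\le\nu(y)$. The inequality $q(c)\le q(z)$ reads $p(c)\le p(z)+2(\cot c-\cot z)$. Therefore
$$\tau(x)\ge\tau(y)+\tau(c)\ge\nu(y)\sin y+\frac{n\sin c\sin z}{\sin c+2n\sin r}.$$
We use the identities
$$\sin(b+c)\sin y=\sin b\sin x+\sin c\sin r,\qquad \sin(b+c)\sin z=\sin c\sin x+\sin b\sin r .$$
They give
$$\begin{aligned}G&\ge\sin c\sin r\Big[\nu(y)+n\,\frac{\sin b-2n\sin x}{\sin c+2n\sin r}\Big]\\&\ge\frac{n\sin c\sin r}{\sin c+2n\sin r}\Big[\sin b+\sin c-2n(\sin x-\sin r)\Big].\end{aligned}$$
With $\eta=(b-c)/2\in[0,\pi/2)$, the last bracket equals
$$2\sin\tfrac{b+c}2\,\big[\cos\eta-2n\cos(z+\eta)\big]\ \ge\ 2\sin\tfrac{b+c}2\,\cos\eta\,(1-2n\cos z).$$
This is positive by (F3). ∎

## 4. Proposition 1 for spherical triangles

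Replacing a vertex by its antipode replaces two sides and their opposite angles by their supplements. Call this a *flip*. A flip changes the signs of the two corresponding $P_i$ and preserves each $F_i:=F(\theta_i)$.

**Properness.** Take a sequence of triangles with $P$ bounded, $l\to l^*$ and $\theta\to\theta^*$. By (F1), $l_i^*=0$ if and only if $\theta_i^*=\pi$, and $l_i^*=\pi$ if and only if $\theta_i^*=0$. If all $l_i^*\in(0,\pi)$, the limit is therefore nondegenerate.

Otherwise, after relabelling and flipping, $l_1^*=0$ and $\theta_1^*=\pi$. The cosine law gives $\cos(l_2^*+l_3^*)=1$. After a further flip if necessary, all $l_i^*=0$. Then the area tends to $0$ while all angles tend to $\pi$, which is impossible.

**The derivative.** Put
$$u_i=\cot\theta_i,\qquad c_i=\cos l_i,\qquad w_i=\frac{\sin\theta_i}{\sin\theta_j\sin\theta_k}.$$
Then $w_jw_k=1+u_i^2$, and the cosine law for angles says $c_i=u_iw_i+u_ju_k$. These two identities imply
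$$u_j=w_kc_j-u_ic_k,\qquad D:=w_1-u_2c_2-u_3c_3=\frac{1-c_1^2}{w_1}>0.\tag3$$

Let $\xi_i=dL(l_i)=dl_i/\sin l_i$. The differentiated cosine law is
$$dl_i=\cos\theta_k\,dl_j+\cos\theta_j\,dl_k+\sin l_j\sin\theta_k\,d\theta_i.$$
Together with the sine law, it gives
$$dP_i=\xi_i+F_i(w_i\xi_i-u_k\xi_j-u_j\xi_k).$$
Define
$$a_j=u_j+c_jF_j,\qquad N=1+w_2F_2+w_3F_3+F_2F_3,\qquad M=w_1+F_2+F_3+DF_2F_3 .$$
Comparing coefficients of $\xi_1,\xi_2,\xi_3$ shows that
$$(N+F_1M)\,\xi_1=N\,dP_1+F_1(a_3\,dP_2+a_2\,dP_3).$$
Since $N+F_1M>0$, and the same holds for the other indices, $dP$ is invertible. From $dQ_1=2\xi_1-dP_1$ we get
$$\sum_j|S_{1j}|=\frac{|N-F_1M|+2F_1(|a_2|+|a_3|)}{N+F_1M}.$$
So we must prove
$$|a_2|+|a_3|<M\qquad\text{and}\qquad F_1(|a_2|+|a_3|)<N.$$

**The first inequality.** By (3), $M=D(1+F_2F_3)+\sum_{j=2,3}(F_j+c_ju_j)$. The inequality follows from
$$F_j+c_ju_j\pm a_j=(1\pm c_j)(F_j\pm u_j)>0 .$$

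**The second inequality.** For $j\in\{2,3\}$, the flip of the sides $1$ and $j$ changes the sign of $a_j$. It fixes $N$, $F_1$ and the other $a$. So it suffices to prove $F_1(a_2+a_3)<N$ for all triangles.

Put $\Lambda_2=F_2+w_3-c_3F_1$ and $\Lambda_3=F_3+w_2-c_2F_1$. Expanding and using (3),
$$N-F_1(a_2+a_3)=\Lambda_2\Lambda_3-(c_2F_1-u_1)(c_3F_1-u_1).\tag4$$
Let $x=\pi-\theta_1=\alpha_2+\alpha_3$. By the half-side formula,
$$g_i:=\frac{1+c_i}2=\frac{\sin\alpha_j\sin\alpha_k}{\sin\theta_j\sin\theta_k}\in(0,1).$$
It follows that $w_3g_2=g_3(\cot\alpha_2-\cot x)$. We also have $F_2=q(\theta_2)+u_2$ and $F_1=q(x)-u_1$. Using (3), and then $2\cot=p-q$, we find
$$\begin{aligned}\Lambda_2&=q(\theta_2)+2w_3g_2-c_3q(x)\\&=g_3\big(p(\alpha_2)-p(x)\big)+(1-g_3)q(x)+\big[q(\theta_2)-g_3q(\alpha_2)\big].\end{aligned}$$
The last bracket is positive because $\theta_2>\alpha_2$. The same formula holds with the indices $2$ and $3$ exchanged.

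Superadditivity at $\alpha_2,\alpha_3$ is equivalent to
$$\big(p(\alpha_2)-p(x)\big)\big(p(\alpha_3)-p(x)\big)\ge p(x)^2,$$
and both factors are positive. Hence
$$\Lambda_2\Lambda_3>g_2g_3\,p(x)^2+(1-g_2)(1-g_3)\,q(x)^2 .$$
On the other hand, $c_jF_1-u_1=g_jp(x)-(1-g_j)q(x)$ for $j=2,3$. The product of these two numbers is at most the right side of the last display. So (4) is positive. This completes the proofs of Proposition 1 and Theorem A. ∎

## 5. The classification

In Theorem B, statement 4 implies the other three by Theorem A and Luo's theorem. We now prove the converses. From here on, $f\in C^1(0,\pi)$ and $F=f'$.

For an invariant $\chi\in\{\phi_f,\psi_f\}$, let $J=(\partial\chi_e/\partial\log l_{e'})$. Let $J_I$ denote its principal submatrix on $I\subset E$.

**Lemma 2.** *Suppose $\chi$ is rigid in some geometry. Then for every triangulated surface $X$, possibly with boundary, and every proper subset $I\subset E$, the map $l\mapsto(\chi|_I,\,l|_{E\setminus I})$ is injective. Consequently, $\det J_I$ does not take both signs, and $f$ is strictly monotone.*

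*Proof.* Suppose $l$ and $\tilde l$ have the same image. Take four copies of the triangles of $X$, indexed by $(m,n)\in(\mathbb Z/2)^2$, and glue them as follows.

- Interior edges in $I$ are glued within each copy, as in $X$.
- A boundary edge in $I$ is glued to the same side in the copy $(m,n+1)$.
- A side whose edge is not in $I$ is glued to the same side in the copy $(m+1,n)$.

The result is a union of closed surfaces. Put $l$ on the copies with $m=0$ and $\tilde l$ on those with $m=1$. Exchanging $l$ and $\tilde l$ gives a second metric with the same invariant. Every component contains an edge of the third kind, on which the two metrics agree. Rigidity gives $l=\tilde l$.

An injective $C^1$ map from a connected open subset of $\mathbb R^E$ to $\mathbb R^E$ has constant local degree. This gives the claim about signs.

Finally, take one triangle with $l_2=l_3=1$, and let $I$ consist of the first side. As $l_1$ varies, each of $\theta_1$ and $\alpha_1$ takes all values in $(0,\pi)$. Hence $f$ is injective. ∎

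Assume one of statements 1–3 of Theorem B. Replacing $f$ by $-f$ if necessary, we have $F\ge0$, and $U=\{F>0\}$ is open and dense. An analytic $f$ with $F\tan$ constant near $0$ would equal $a\log\sin+b$, which is not injective. So under either hypothesis of Theorem B,
$$F\tan\text{ is not constant on any interval }(0,\varepsilon).\tag5$$

In the rest of this section, $J$ is the *Euclidean* Jacobian, and no triangle is glued to itself.

**Lemma 3.** *For every triangulated surface, every Euclidean metric on it, and every proper $I\subset E$, we have $\det J_I\ge0$.*

*Proof.* The spherical or hyperbolic Jacobian at $\varepsilon l$ tends to the Euclidean Jacobian at $l$ as $\varepsilon\to0$. So by Lemma 2, the Euclidean $\det J_I$ does not take both signs.

Choose a nearly equilateral metric with all angles in $U$. With $\xi=d\log l$, we have
$$d\theta_i=\cot\theta_k\,(\xi_i-\xi_j)+\cot\theta_j\,(\xi_i-\xi_k).$$
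Thus $J$ has zero row sums. Its off-diagonal entries are negative for edges sharing a triangle, and zero otherwise. By the discrete maximum principle, $J_I+s\,\mathrm{Id}$ is invertible for all $s\ge0$. So $\det J_I>0$ at this metric. ∎

We test Lemma 3 on specially built surfaces. In a triangle with angles $a,b,c$, write $e_a,e_b,e_c$ for the opposite sides. By the sine law, variations $\xi$ of the logarithmic side lengths correspond bijectively to quadruples $(C,\dot a,\dot b,\dot c)$ with $\dot a+\dot b+\dot c=0$, through
$$\xi_{e_a}=C+\dot a\cot a,\qquad \xi_{e_b}=C+\dot b\cot b,\qquad \xi_{e_c}=C+\dot c\cot c .$$
The triangle contributes $F(a)\dot a$ to $(J\xi)_{e_a}$. Recall that $\cot a+\cot b>0$ and that $\cot a\cot b+\cot b\cot c+\cot c\cot a=1$.

**Definition.** A *link* is a triangulated surface with a Euclidean metric and two distinct boundary edges, "in" and "out", with the following property. For each $(s,t)\in\mathbb R^2$ there is exactly one $\xi\in\mathbb R^E$ with
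$$\xi_{\rm out}=s,\qquad (J\xi)_{\rm out}=-t,\qquad (J\xi)_e=0\ \text{ for } e\ne\mathrm{in},\mathrm{out}.$$

Constants lie in $\ker J$, so there are numbers $z,\kappa$ with
$$\xi_{\rm in}=s+zt,\qquad (J\xi)_{\rm in}=\kappa t .$$
The *data* of the link are $(\rho,\kappa,z)$, where $\rho=l_{\rm in}/l_{\rm out}$. Rescaling the metric does not change them.

A triangle with $a,b,c\in U$, input $e_a$ and output $e_b$ is a link with data
$$\Big(\frac{\sin a}{\sin b},\ \frac{F(a)}{F(b)},\ \frac{\cot a+\cot b}{F(b)}\Big).$$
After rescaling, we can glue the output of a first link to the input of a second. The equation at the glued edge is $t_1=\kappa_2t_2$. So the result is a link with data
$$(\rho_1\rho_2,\ \kappa_1\kappa_2,\ z_2+\kappa_2z_1).\tag6$$
A *chain* is a link obtained from one-triangle links in this way. Every chain has $\kappa>0$ and $z>0$.

Call $z\ge0$ *attainable* if for all $\rho,\eta>0$ there is a link with data $(\rho,\kappa,z')$ such that $|\kappa|<\eta$ and $|z'-z|<\eta$. The attainable numbers form a closed set. Write
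$$p_z=zF+\cot .$$

**Lemma 4.** *Either $F=c\sin^\lambda$ for some $c>0$ and $\lambda\in\mathbb R$, or some $z$ is attainable.*

*Proof.* The pairs $(\log\rho,\log\kappa)$ of chains form a subgroup $\Gamma$ of $\mathbb R^2$. For all $a,b\in U$ it contains
$$\Big(\log\frac{\sin a}{\sin b},\ \log\frac{F(a)}{F(b)}\Big).$$
To see this, use two triangles and a small intermediate angle $m$ with $m,\ \pi-a-m,\ \pi-b-m\in U$. In particular, the first projection of $\Gamma$ contains an interval, and so is all of $\mathbb R$.

Suppose $\Gamma$ meets $\{0\}\times\mathbb R$ only at the origin. Then $\Gamma$ is the graph of an additive function that is continuous on an interval, and hence linear. This gives $F=c\sin^\lambda$ on $U$, and so everywhere.

Otherwise there is a chain with data $(1,\kappa_0,z_0)$ and $0<\kappa_0<1$. Follow any chain of ratio $\rho$ by $n$ copies of this one. By (6), $\kappa\to0$ and $z\to z_0/(1-\kappa_0)$ as $n\to\infty$. ∎

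**Lemma 5.** *If $z$ is attainable, then $p_z\ge0$ on $(0,\pi)$.*

*Proof.* Suppose $p_z(b)<0$. Choose a triangle with angles $a,b,c$, where $a\in U$. Choose a link with data $(\sin a/\sin b,\kappa,z')$, where $(\kappa,z')$ is close to $(0,z)$. Glue its input to $e_a$ and its output to $e_b$. Put $I=E\setminus\{e_c\}$ and $I'=I\setminus\{e_a\}$.

Prescribe $\xi_{e_a}=s$, $\xi_{e_c}=0$ and $(J\xi)|_{I'}=0$. The equation at $e_b$ says that the link has $t=F(b)\dot b$. By the link property, the system reduces to $C=(\dot a+\dot b)\cot c$ together with
$$\dot a\cot a=p_{z'}(b)\,\dot b,\qquad(\cot a+\cot c)\,\dot a+\dot b\cot c=s .$$
The determinant of these two equations is $R=1+z'F(b)(\cot a+\cot c)>0$. The unique solution is
$$(\dot a,\dot b)=\frac sR\big(p_{z'}(b),\ \cot a\big).$$
Taking $s=0$ shows that $J_{I'}$ is invertible. Taking $s=1$ computes the Schur complement:
$$\frac{\det J_I}{\det J_{I'}}=(J\xi)_{e_a}=\frac{F(a)\,p_{z'}(b)+\kappa F(b)\cot a}{R}<0 .$$
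This contradicts Lemma 3. ∎

**Lemma 6.** *Let $z$ be attainable, and let $a,b,c$ be the angles of a Euclidean triangle with $a\in U$. Then*
$$z^*=\frac1{F(a)}\Big(\cot a+\frac{p_z(b)\,p_z(c)}{p_z(b)+p_z(c)}\Big)$$
*is attainable.*

*Proof.* The sum $p_z(b)+p_z(c)$ is positive. Its product with $F(a)z^*$ is
$$1+zF(b)(\cot a+\cot c)+zF(c)(\cot a+\cot b)+z^2F(b)F(c)>0,$$
so $z^*>0$.

Fix $\rho$. Take an auxiliary triangle with all angles in $U$, scaled so that one side has length $\rho\,l_{e_a}$. This side is the new input, and $e_a$ is the new output. Join the other two sides of the auxiliary triangle to $e_b$ and $e_c$ by two links, whose outputs are glued to $e_b$ and $e_c$. Choose these links with the required length ratios, and with their pairs $(\kappa,z')$ within $\eta$ of $(0,z)$.

Given $(s,t)$, we have $\dot b+\dot c=-\dot a=t/F(a)$, and $C$ is determined by $s$. The pair $(\dot b,\dot c)$ determines $\xi$ on both links. At their inputs, $\xi$ takes the values
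$$C+\big(p_z(b)+O(\eta)\big)\dot b\qquad\text{and}\qquad C+\big(p_z(c)+O(\eta)\big)\dot c .$$
The equations $J\xi=0$ at these two edges determine the angle variations of the auxiliary triangle. They are linear forms in $(\dot b,\dot c)$ with coefficients $O(\eta)$. The only remaining condition is that they be compatible with the difference of the two values above. It reads
$$\big(p_z(b)+O(\eta)\big)\dot b=\big(p_z(c)+O(\eta)\big)\dot c .$$

For small $\eta$ this determines $(\dot b,\dot c)$ uniquely, so we have built a link. As $\eta\to0$, we have $(J\xi)_{\rm in}\to0$ and
$$\xi_{\rm in}-\xi_{\rm out}=p_z(b)\,\dot b-\dot a\cot a+O(\eta)\,t\longrightarrow z^*t .\qquad∎$$

**Proof of Theorem B.** If $F=c\sin^\lambda$, we are done. Otherwise, by Lemma 4, there is a least attainable number $m$. Put $p=p_m$. Lemma 5 gives $p\ge0$, and evaluating at an obtuse angle shows $m>0$.

Lemma 6 and the minimality of $m$ give
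$$mF(a)-\cot a\le\frac{p(b)\,p(c)}{p(b)+p(c)}\le p(b)\tag7$$
for all Euclidean triangles with $a\in U$. By continuity, (7) holds for all Euclidean triangles. Letting $c\to0$ yields $F(\pi-b)\le F(b)$ for every $b$. So $F(\pi-b)=F(b)$.

The left side of (7) is therefore $p(b+c)$, and $p$ is nonincreasing. If $p$ had a zero, it would vanish near $\pi$. Then $mF=\cot$ near $0$, contrary to (5). So $p>0$, and (7) says that $1/p$ is superadditive. Hence $m\,(f-f(\pi/2))$ is admissible. ∎

## 6. Luo's two questions

Let $\chi$ be $\phi_f$ in hyperbolic geometry or $\psi_f$ in spherical geometry, and let $J$ be its Jacobian. At an equilateral triangle with angle $\theta$, the differentiated cosine law gives
$$d\theta_i=\gamma\Big[(1+\cos\theta)\xi_i-\cos\theta\sum_j\xi_j\Big],\qquad d\alpha_i=\gamma\Big[(1+\cos\theta)\xi_i-\tfrac12\sum_j\xi_j\Big],$$
where $\xi=d\log l$ and $\gamma>0$.

Let $B$ be the triangle–edge incidence matrix of a closed surface, counted with multiplicity. At an equilateral metric, $J$ is a positive multiple of
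$$F(\beta)\,\big(s\,\mathrm{Id}-B^TB\big).\tag8$$
The parameters are as follows.

- In the hyperbolic case, $\beta=\theta\in(0,\pi/3)$, and $s=2+2/\cos\theta$ ranges over $(4,6)$.
- In the spherical case, $\theta\in(\pi/3,\pi)$ and $\beta=(\pi-\theta)/2$, and $s=4(1+\cos\theta)$ ranges over $(0,6)$.

**Proof of Theorem C(a).** Suppose $\chi$ is rigid. By Lemma 2, we may assume that $F>0$ on a dense set. Take the boundary of the tetrahedron, and let $I$ consist of five edges. Then $(B^TB)_I-2\,\mathrm{Id}$ is the adjacency matrix of the wheel with four spokes. So $(B^TB)_I$ has the simple eigenvalue $3+\sqrt5\in(4,6)$. By (8), $\det J_I$ takes both signs, contradicting Lemma 2. ∎

**Proof of Theorem C(b).** Let $n$ be the number of triangles. Write $BB^T=3\,\mathrm{Id}+K$, where $K$ is the adjacency matrix of the dual cubic multigraph. Since this graph is connected, $6$ is the largest eigenvalue of $BB^T$ and is simple.

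If $n>2$, then $B$ has rank at least $2$. So $B^TB$ has an eigenvalue in $(0,6)$.

If $B^TB$ has no eigenvalue in $(4,6)$, then every eigenvalue $\mu\neq3$ of $K$ is at most $1$. Since $\operatorname{tr}K^2\ge3n$ and $\operatorname{tr}K^3\ge0$, this gives
$$5n\le\operatorname{tr}(K^3+3K^2-4\,\mathrm{Id})=\sum_\mu(\mu-1)(\mu+2)^2\le50 .$$
So for $n>10$ there is an eigenvalue in $(4,6)$. In both cases of the theorem, the Morse index of (8) therefore changes along the equilateral metrics.

For $f=f_\lambda$, the forms
$$\sum f_\lambda(\theta_i)\,\sinh^{-\lambda-1}(l_i)\,dl_i\qquad\text{and}\qquad\sum f_\lambda(\alpha_i)\,\tan^{-\lambda-1}(l_i/2)\,dl_i$$
are closed on the spaces of hyperbolic and spherical triangles, respectively. This is [L1, Theorem 3.2(c)], and the Legendre transform of [L1, Theorem 3.4(e)] with $\lambda$ replaced by $-\lambda-1$. Hence $\chi=\nabla W$ for a smooth function $W$, in coordinates $v_e=v(l_e)$ with $v'>0$. At the equilateral point $v_s$, the Hessian of $W$ is a positive multiple of $s\,\mathrm{Id}-B^TB$.

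We use the standard bifurcation theorem for critical points [PW, Theorem 2.1(i)]. It concerns a continuous family of $C^2$ functions near $0\in\mathbb R^d$, parametrized by a compact interval, each with a critical point at $0$. If the Hessians at $0$ for the two endpoint parameters are nondegenerate and have different Morse indices, then some function in the family has a nonzero critical point.

Apply this to the family $y\mapsto W(v_s+y)-\nabla W(v_s)\cdot y$. We obtain $s$ and $y\ne0$ with $\chi(v_s+y)=\chi(v_s)$. The invariant $\chi$ is injective on equilateral metrics, so $v_s+y$ is not equilateral. ∎
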